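\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\ot}{\otimes}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sT}{\mathscr{T}}
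\newcommand{\cR}{\mathcal{R}}

\title{Detection of projectivity and finite generation of cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a finite tensor category in positive characteristic whose stable category acts on a second triangulated category with a Noetherian support theory. We show that if the action detects projectivity, and support classifies the thick submodules of the second category, then the tensor category has finitely generated cohomology and its thick ideals are classified by cohomological support. The existence of such an action is in fact equivalent to the conjunction of the Etingof--Ostrik conjecture, in its central form, and the Nakano--Vashaw--Yakimov conjecture. As an application, both conjectures hold for any finite-dimensional local Hopf algebra over which projectivity is detected by finitely many coideal subalgebras that are complete intersections.
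\end{abstract}

\maketitle

\section{Introduction}

In \cite{NP}, Negron and Pevtsova define hypersurface support for infinite-dimensional modules over a noncommutative complete intersection, and prove that it detects finite projective dimension. Their algebra comes with a deformation, which supplies a Noetherian ring of cohomological operators from the outset. This is the usual order of events in support theory: one first proves finite generation, then a detection theorem, and finally a classification of ideals. In this paper we show that in positive characteristic the order can be reversed. A detection theorem, with values in a category which is already understood, \emph{produces} the cohomology classes.

Let $k$ be algebraically closed of characteristic $p>0$, and let $\sC$ be a finite tensor category over $k$, for instance the representations of a finite-dimensional Hopf algebra. Write $\Lambda$ for the sum of the simple objects, and $H_c$ for the algebra of even classes in $\Ext^\ast_\sC(\1,\1)$ whose left and right actions on $\Lambda$ agree. We are concerned with two properties.
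\begin{enumerate}
\item[(fg)] The algebra $H_c$ is finitely generated, and each $\Ext^\ast_\sC(X,Y)$ is a finite $H_c$-module.
\item[(cl)] Supports in $\Proj H_c$ satisfy $\supp(X\ot\Lambda\ot Y)=\supp(X)\cap\supp(Y)$, and $X$ lies in the thick ideal of $\stab(\sC)$ generated by $Y$ if and only if $\supp(X)\subset\supp(Y)$.
\end{enumerate}
The first implies the finite generation conjecture of Etingof and Ostrik for $\sC$ \cite{EO}. Given the first, the second says that thick ideals correspond to specialization closed subsets of $\Proj H_c$, and prime ideals to points. This is the conjecture of Nakano, Vashaw and Yakimov \cite{NVY}.

By a \emph{support model} for $\sC$ we mean a triangulated module category $\sM$ over $\stab(\sC)$, linear over a finitely generated graded algebra $\Gamma$, which satisfies three conditions. Its morphism spaces are finite over $\Gamma$, it detects projectivity in $\sC$, and its thick submodules are classified by $\Gamma$-support (see Definition \ref{def:model}). We assume nothing about the cohomology of $\sC$, and we are given no map between this cohomology and $\Gamma$.

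For a first example take $\sC=\rep(G)$, with $G$ a finite group. Here $\sM$ is the product of the singularity categories of the complete intersections $kE$, as $E$ runs over the elementary abelian $p$-subgroups. The detection condition is Chouinard's theorem \cite{Ch}, and the other two conditions are commutative algebra.

\begin{theoremA}[\ref{thm:main}]
A finite tensor category in positive characteristic admits a support model if and only if it satisfies {\rm(fg)} and {\rm(cl)}.
\end{theoremA}

The substance is in the forward implication. Its proof also computes cohomological support in terms of the model.

\begin{theoremA}[\ref{prop:equiv}, \ref{thm:compare}]
Let $\sM$ be a support model, and let $Z$ be its support, a cone in the spectrum of $\Gamma$. After passing to Veronese subalgebras, $Z$ carries a canonical finite equivalence relation whose classes are the closed points of the spectrum of $H_c$. The support of an object of $\sC$ in $Z$ is the preimage of its cohomological support.
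\end{theoremA}

For finite groups, these statements recover finite generation of cohomology, the theorem of Avrunin and Scott \cite{AS}, and the classification of thick ideals \cite{BCR}, all from Chouinard's theorem. The argument uses no Evens norm, no Chern classes, and no universal classes as in \cite{FS}. Those constructions rely on cocommutativity, whereas ours does not even need a braiding. For Hopf algebras we obtain the following.

\begin{theoremA}[\ref{cor:braided}, \ref{cor:local}]
Let $\mathsf u$ be a finite-dimensional Hopf algebra over $k$, with subalgebras $B_1,\dots,B_m$. Suppose that an arbitrary $\mathsf u$-module is projective whenever it is projective over each $B_i$. Then $\rep(\mathsf u)$ satisfies {\rm(fg)} and {\rm(cl)} in each of the following cases:
\begin{enumerate}
\item[(a)] the $B_i$ are cocommutative Hopf subalgebras;
\item[(b)] $\mathsf u$ is local, and the $B_i$ are left coideal subalgebras which are commutative complete intersections.
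\end{enumerate}
\end{theoremA}

We also reduce both properties, for the equivariantization of a braided category by a finite group, to elementary abelian groups (Corollary \ref{cor:equiv}).

These results fall short of a proof of either conjecture. We do not know how to construct a support model for an arbitrary $\sC$, and we do not verify the detection hypothesis for a new family of Hopf algebras. What we show is that, once a model is found, there is no further obstruction to finite generation.

The description of the spectrum of cohomology as a quotient goes back to Quillen \cite{Q}. That $p$-th powers of compatible classes descend along a nilpotent cover is a theme of Mathew, Naumann and Noel \cite{MNN}, and our Section \ref{sect:lift} adapts the thick subcategory argument for $v_n$-self maps of Hopkins and Smith \cite[\S3]{HS}. The closest general results we know are the descent theorems of \cite{BCHNPS,BHSZ,Go}. These concern stratification and Noetherianity of the Balmer spectrum for symmetric tensor triangulated categories, rather than finite generation of cohomology. Other approaches to finite generation appear in \cite{NWW,Be}. The additional ingredient here is the equivalence relation of Section \ref{sect:relation}, which allows us to find enough compatible classes by a theorem of Koll\'ar \cite{Ko}.

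\tableofcontents

\section{Background and conventions}

The field $k$ is algebraically closed of characteristic $p>0$. We fix a finite tensor category $\sC$, which we may assume is not semisimple, and put $\sT=\stab(\sC)$.

\subsection{Graded morphisms}

In a triangulated category we write $\Hom^\ast(X,Y)=\oplus_i\Hom(X,\Sigma^iY)$, and $\Hom^{\geq0}$ for the non-negative part. In $\sT$ we have $\Hom^i(X,Y)=\Ext^i_\sC(X,Y)$ for $i>0$, and $\sT=\thick(\Lambda)$. The algebra $H_c$ is spanned by the even classes $\zeta$ with $\zeta\ot\Lambda=\Lambda\ot\zeta$ in $\sT$. It is the even part of the categorical center of \cite{NVY}. The closed set $\supp(X)\subset\Proj H_c$ is cut out by the classes $\zeta$ for which $\zeta\ot X$ is nilpotent in $\sT$.

All operators below have even degree, so no signs appear. Natural transformations of exact functors are required to be compatible with suspension. If $\delta:F\to\Sigma^dF$ is such a transformation, and $\delta^a$ and $\delta^b$ vanish on two vertices of a triangle, then $\delta^{a+b}$ vanishes on the third. So the objects on which $\delta$ is nilpotent form a thick subcategory. The same holds for an endomorphism of a cohomological functor. We use these facts constantly.

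\begin{lemma}\label{lem:loewy}
Let $\alpha,\beta:F\to\Sigma^dF$ be commuting transformations of an exact functor out of $\sT$ which agree on $\Lambda$. Let $q$ be a power of $p$ which bounds the Loewy lengths of all objects in $\sC$. Then $\alpha^q=\beta^q$.
\end{lemma}

\begin{proof}
The difference $\alpha-\beta$ vanishes on the layers of the radical filtration of any object. Hence $\alpha^q-\beta^q=(\alpha-\beta)^q=0$.
\end{proof}

\subsection{Varieties}

By an \emph{operator algebra} we mean a finitely generated commutative graded algebra $\Xi$, concentrated in even non-negative degrees, with $\Xi^0=k$. Its maximal spectrum $\Max\Xi$ is a cone with vertex $0$. An action of $\Xi$ on an object $W$ is a graded algebra map $\Xi\to\End^\ast(W)$. Given an action, we let
\[
V_\Xi(W)\subset\Max\Xi
\]
be the zero locus of the homogeneous elements of positive degree which act nilpotently on $W$. This is a closed cone containing $0$. By the Nullstellensatz, a homogeneous element of positive degree vanishes on $V_\Xi(W)$ if and only if it acts nilpotently.

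\subsection{Support models}

A $\sT$-module is an idempotent complete $k$-linear triangulated category $\sM$ with a biexact action $\ot:\sT\times\sM\to\sM$ whose associativity and unit constraints are compatible with suspension. A module endofunctor is an exact functor $E$ with a natural isomorphism $E(X\ot W)\cong X\ot E(W)$, again compatible with suspension.

\begin{definition}\label{def:model}
A \emph{support model} for $\sC$ consists of a $\sT$-module $\sM$, a central action of an operator algebra $\Gamma$ on $\sM$, and a possibly empty collection $\sE$ of module endofunctors. We require that the functors $X\ot-$ and the functors in $\sE$ are $\Gamma$-linear, and that the following hold for some object $M$ of $\sM$.
\begin{enumerate}
\item[(M1)] (Finiteness) We have $\sM=\thick(M)$, and each $\Hom^{\geq0}(W,W')$ is a finite $\Gamma$-module.
\item[(M2)] (Detection) The functor $-\ot M$ has a right adjoint $R:\sM\to\sT$, and the object $A=R(M)$ satisfies $\thick(A)=\sT$.
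\item[(M3)] (Classification) If $V_\Gamma(W)\subset V_\Gamma(W')$ then $W\in\langle W'\rangle$. Here $\langle W'\rangle$ is the smallest thick subcategory which contains $W'$ and is stable under $\sT$ and $\sE$.
\end{enumerate}
\end{definition}

Lemma \ref{lem:detect} derives (M2) from detection of projectivity for infinite-dimensional objects. Taking $W'=0$ in (M3), we see that $V_\Gamma(W)=\{0\}$ forces $W=0$.

From here through Theorem \ref{thm:compare} we fix a support model. The axioms persist when $\Gamma$ is replaced by a Veronese subalgebra. So we assume that \textbf{$\Gamma$ is generated in a single degree $n$}, and we only consider operator algebras concentrated in degrees divisible by $n$. Put $Z=V_\Gamma(M)$. Since $M$ generates $\sM$, every $V_\Gamma(W)$ is contained in $Z$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] There is an isomorphism $X\ot R(W)\cong R(X\ot W)$, natural for even degree morphisms in both variables.
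\item[(b)] A homogeneous even endomorphism $v$ of an object $X$ in $\sT$ is nilpotent if $v\ot M$ is nilpotent. In particular, $X\ot M=0$ implies $X=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map in (a) is adjoint to the map $X\ot R(W)\ot M\to X\ot W$ given by the counit. It is invertible because, for the appropriate dual $X^\vee$, it induces the composite
\[
\Hom(U,X\ot RW)\cong\Hom(X^\vee\ot U\ot M,W)\cong\Hom(U,R(X\ot W)).
\]
For (b), the operator $v$ is nilpotent on $\Hom^\ast(X,A)=\Hom^\ast(X\ot M,M)$. As $X\in\thick(A)$, it is then nilpotent on $\Hom^\ast(X,X)$.
\end{proof}

\section{Supports for objects with operators}

Suppose that an operator algebra $\Theta$ acts on an object $X$ of $\sT$. Then $\Theta\ot\Gamma$ acts on $X\ot W$, naturally in $W\in\sM$. We define
\[
\sigma(X)=V_{\Theta\ot\Gamma}(X\ot M)\ \subset\ \Max\Theta\times Z.
\]
One can think of the fiber of $\sigma(X)$ over $b\in Z$ as the set of eigenvalues of $\Theta$ on $X$ at the point $b$. In this section we determine how these eigenvalues behave under tensor products.

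\subsection{Finiteness and Koszul objects}

For homogeneous $g\in\Gamma$ of positive degree, let $W/g$ denote a cone of the action of $g$ on $W$.

\begin{lemma}\label{lem:finite}
Suppose that $\Theta\ot\Gamma$ acts on an object $W$ of $\sM$, extending the action of $\Gamma$. For any operator subalgebra $\Xi$ containing $\Gamma$, the map $V_{\Theta\ot\Gamma}(W)\to V_\Xi(W)$ is finite and surjective. The only point above $0$ is $0$.
\end{lemma}

\begin{proof}
By (M1) the image of $\Theta\ot\Gamma$ in $\End^{\geq0}(W)$ is finite over the image of $\Xi$, so lying over applies. The fiber above $0$ is a finite cone, and hence a point.
\end{proof}

\begin{lemma}\label{lem:koszul}
We have $V_{\Theta\ot\Gamma}(X\ot(W/g))=V_{\Theta\ot\Gamma}(X\ot W)\cap\{g=0\}$.
\end{lemma}

\begin{proof}
Put $N(W)=\Hom^{\geq0}(M,X\ot W)$, a finite $\Theta\ot\Gamma$-module. Suppose that a homogeneous $h$ of positive degree is nilpotent on $N(W)$. Then every element of $\Hom^\ast(M,X\ot W)$ is killed by a power of $h$. This property passes from $M$ to all objects of $\thick(M)$, so a power of $h$ kills the identity of $X\ot W$. The converse is clear. Thus $V_{\Theta\ot\Gamma}(X\ot W)$ agrees with the support of the module $N(W)$ away from $0$.

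In high degrees, and up to shifts, $N(W/g)$ is an extension of the kernel of $g$ on $N(W)$ by $N(W)/gN(W)$. The support of the latter is the intersection of the support of $N(W)$ with $\{g=0\}$. The support of the former is contained in this intersection.
\end{proof}

By iterating, we find for each closed cone $Z'\subset Z$ an object $M_{Z'}=M/(g_1,\dots,g_r)$ such that $V_\Gamma(M_{Z'})=Z'$ and
\begin{equation}\label{eq:koszul}
V_{\Theta\ot\Gamma}(X\ot M_{Z'})=\sigma(X)\cap(\Max\Theta\times Z').
\end{equation}

\subsection{Tensor products}

\begin{proposition}\label{prop:restrict}
For any $W$ in $\sM$,
\[
V_{\Theta\ot\Gamma}(X\ot\Lambda\ot W)=\sigma(X)\cap(\Max\Theta\times V_\Gamma(W)).
\]
\end{proposition}

\begin{proof}
The left side is contained in the right side, because $\Lambda\ot W\in\thick(M)$ and the functor $X\ot\Lambda\ot-$ is $\Gamma$-linear.

For the other inclusion, suppose that $h\in\Theta\ot\Gamma$ is homogeneous of positive degree and nilpotent on $X\ot\Lambda\ot W$. Consider the objects $W'$ such that $h$ is nilpotent on $X\ot U\ot W'$ for every $U\in\sT$. They form a thick subcategory which is stable under $\sT$. It is stable under $\sE$ as well, since $\sE$ consists of $\Gamma$-linear module functors. It contains $W$, since $\sT=\thick(\Lambda)$. By (M3) it therefore contains $M_{Z'}$ for $Z'=V_\Gamma(W)$. So $h$ is nilpotent on $X\ot M_{Z'}$, and by \eqref{eq:koszul} it vanishes on the right side.
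\end{proof}

\begin{proposition}\label{prop:product}
Let $\Theta$ act on $X$ and let $\Theta'$ act on $Y$, so that $\Theta\ot\Theta'$ acts on $X\ot\Lambda\ot Y$. If $(c,b)\in\sigma(X)$ and $(a,b)\in\sigma(Y)$, then $(c,a,b)\in\sigma(X\ot\Lambda\ot Y)$.
\end{proposition}

\begin{proof}
If $b=0$ then $a=0$ and $c=0$ by Lemma \ref{lem:finite}, and there is nothing to prove. Otherwise let $\ell\subset Z$ be the line through $b$, and choose $t\in\Gamma^n$ with $t(b)=1$.

By \eqref{eq:koszul}, the cone $V_{\Theta'\ot\Gamma}(Y\ot M_\ell)$ contains $(a,b)$ and lies over $\ell$. The object $M_\ell/t$ has variety $\{0\}$ and so vanishes. Hence $t$ acts invertibly on $Y\ot M_\ell$. Let $B$ be the image in $\End^0(Y\ot M_\ell)$ of the degree zero part of $(\Theta'\ot\Gamma)[t^{-1}]$. This is a finite-dimensional commutative algebra. As all degrees are divisible by $n$, its maximal ideals are exactly the points of $V_{\Theta'\ot\Gamma}(Y\ot M_\ell)$ at which $t=1$.

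Let $W$ be the summand of $Y\ot M_\ell$ cut out by the primitive idempotent of $B$ belonging to $(a,b)$. Then $\Theta'\ot\Gamma$ acts on $W$, and $(a,b)$ is the unique point of $V_{\Theta'\ot\Gamma}(W)$ with $t=1$. In particular $b\in V_\Gamma(W)$.

Proposition \ref{prop:restrict} now gives $(c,b)\in V_{\Theta\ot\Gamma}(X\ot\Lambda\ot W)$. By Lemma \ref{lem:finite} this point lifts to a point
\[
(c,a',b)\in V_{\Theta\ot\Theta'\ot\Gamma}(X\ot\Lambda\ot W).
\]
An element of $\Theta'\ot\Gamma$ which is nilpotent on $W$ is nilpotent on $X\ot\Lambda\ot W$. So $(a',b)\in V_{\Theta'\ot\Gamma}(W)$, and therefore $a'=a$. Finally, $X\ot\Lambda\ot W$ is a summand of $X\ot\Lambda\ot Y\ot M_\ell$, compatibly with all operators. Another application of \eqref{eq:koszul} gives $(c,a,b)\in\sigma(X\ot\Lambda\ot Y)$.
\end{proof}

\section{A finite equivalence relation}\label{sect:relation}

The algebra $\Gamma$ acts on the object $A=R(M)$ by $f\mapsto R(f_M)$. So we may take $X=A$ and $\Theta=\Gamma$ above, and define
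\[
\cR=\sigma(A)\subset Z\times Z.
\]
The first coordinate lies in $Z$ because an operator which is nilpotent on $M$ is nilpotent on $A$.

\begin{lemma}\label{lem:move}
Let $\Theta$ act on $X$. If $(c,b)\in\sigma(X)$ and $(a,b)\in\cR$, then $(c,a)\in\sigma(X)$.
\end{lemma}

\begin{proof}
Let $h\in\Theta\ot\Gamma$ be homogeneous of positive degree and nilpotent on $X\ot M$. Then $h$ is nilpotent on $X\ot\Lambda\ot M$, and hence on
\[
R(X\ot\Lambda\ot M)\cong X\ot\Lambda\ot A,
\]
where $\Gamma$ now acts through $A$. So $h\ot1$ is nilpotent on $X\ot\Lambda\ot A\ot M$. We have $(c,a,b)\in\sigma(X\ot\Lambda\ot A)$ by Proposition \ref{prop:product}, and thus $h(c,a)=0$.
\end{proof}

\begin{proposition}\label{prop:equiv}
The closed cone $\cR$ is an equivalence relation on $Z$, and both projections $\cR\to Z$ are finite.
\end{proposition}

\begin{proof}
Let $\mu:\Gamma\ot\Gamma\to\Gamma$ be multiplication, and let $\epsilon:A\ot M\to M$ be the counit. Naturality of $\epsilon$ and centrality of $\Gamma$ give $\epsilon\circ h=\mu(h)\circ\epsilon$ for $h\in\Gamma\ot\Gamma$. If $h$ acts as zero on $A\ot M$ then $\mu(h)\circ\epsilon=0$, and by adjunction $\mu(h)$ acts as zero on $A$. It then kills $\Hom^\ast(\1,A)=\End^\ast(M)$, and so vanishes on $Z$. This shows that $\cR$ contains the diagonal.

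Lemma \ref{lem:move}, with $X=A$, says that $(c,b),(a,b)\in\cR$ implies $(c,a)\in\cR$. Taking $c=b$ gives symmetry, and transitivity follows. The second projection is finite by Lemma \ref{lem:finite}, and the first is finite by symmetry.
\end{proof}

We use the following result, which fails in characteristic $0$.

\begin{theorem}[{Koll\'ar \cite[Theorem 6]{Ko}}]
Let $Z$ be a scheme of finite type over a field of positive characteristic, with a finite set-theoretic equivalence relation. Then the geometric quotient exists. In particular there is a finite surjection from $Z$ to an algebraic space, whose geometric fibers are the equivalence classes.
\end{theorem}

Call $f\in\Gamma$ \emph{invariant} if $f(a)=f(b)$ for all $(a,b)\in\cR$.

\begin{corollary}\label{cor:invariants}
There are homogeneous invariants $f_1,\dots,f_r$ of positive degree such that $(f_1,\dots,f_r):Z\to\mathbb A^r$ is finite, and its nonempty fibers are the $\cR$-classes.
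\end{corollary}

\begin{proof}
Give $Z$ and $\cR$ their reduced structures. The quotient $Z/\cR$ is affine by Chevalley's theorem \cite[III.4.1]{Kn}, as it admits a finite surjection from the affine variety $Z$. Hence the subalgebra $k[Z]^\cR$ of invariant functions separates the classes, and $k[Z]$ is finite over it. This subalgebra is finitely generated by the Artin--Tate lemma, and it is graded since $\cR$ is a cone. Take homogeneous lifts of its generators.
\end{proof}

\section{Lifting invariants to cohomology}\label{sect:lift}

Let $f\in\Gamma$ be homogeneous of degree $d>0$. We say that $v\in\End^d(X)$ \emph{represents} $f$ if $v\ot M-f$ is nilpotent on $X\ot M$. As $f$ is central, $v^q$ then represents $f^q$ for every power $q$ of $p$. The arguments of this section follow \cite[\S3]{HS}.

\begin{lemma}\label{lem:commute}
Suppose that $v\in\End^d(X)$ and $w\in\End^d(Y)$ represent $f$. For all large powers $q$ of $p$, we have $w^qg=gv^q$ for all $g\in\Hom^\ast(X,Y)$.
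\end{lemma}

\begin{proof}
Consider the endomorphism $D(g)=(w\ot U)g-gv$ of the cohomological functor $U\mapsto\Hom^\ast(X,Y\ot U)$. At $U=A$, Lemma \ref{lem:basic} identifies the value of this functor with $\Hom^\ast(X\ot M,Y\ot M)$, and
\[
D(g)=(w\ot M-f)g-g(v\ot M-f).
\]
This is a difference of commuting nilpotent operators. Since $\1\in\thick(A)$, the operator $D$ is nilpotent at $U=\1$ as well. There $D^q(g)=w^qg-gv^q$.
\end{proof}

\begin{proposition}\label{prop:lift}
If $f$ is invariant then, for some power $q$ of $p$, there is a class $\zeta\in H_c$ which represents $f^q$ on $\1$.
\end{proposition}

\begin{proof}
Let $\sT_f$ be the full subcategory of objects on which some $p$-power of $f$ is represented. Invariance says that $f\ot1-1\ot f$ vanishes on $\sigma(A)$. So $R(f_M)$ represents $f$, and $A\in\sT_f$.

We claim that $\sT_f$ is thick. It is clearly stable under shifts. If $v$ is a representative on $X$, then a $p$-power of $v$ commutes with all idempotents of $X$ by Lemma \ref{lem:commute}. It therefore restricts to a representative on each summand.

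Now consider a triangle $X\to Y\to C\to\Sigma X$ with $X$ and $Y$ in $\sT_f$. After raising to a $p$-power, we have representatives $v$ and $w$ of the same element $f^q$ which commute with the map $X\to Y$. Complete them to a morphism of triangles $(v,w,z)$. Then
\[
(v\ot M-f^q,\ w\ot M-f^q,\ z\ot M-f^q)
\]
is an even endomorphism of a triangle in $\sM$. Its first two components are nilpotent, so the third is too. Thus $C\in\sT_f$, which proves the claim.

By (M2) we have $\1\in\sT_f$. So some class $\zeta\in\Ext^{>0}_\sC(\1,\1)$ represents $f^q$. The transformation $W\mapsto\zeta\ot W-f^q$ is nilpotent on $M$, and hence on every object of $\sM$. On $\Lambda\ot M$ we have
\[
(\zeta\ot\Lambda-\Lambda\ot\zeta)\ot M=\big(\zeta\ot(\Lambda\ot M)-f^q\big)-\Lambda\ot(\zeta\ot M-f^q),
\]
again a difference of commuting nilpotents. By Lemma \ref{lem:basic}, $\zeta\ot\Lambda-\Lambda\ot\zeta$ is nilpotent. Its two terms commute, so a further $p$-power of $\zeta$ lies in $H_c$.
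\end{proof}

\section{The finite generation theorem}

Take $f_1,\dots,f_r$ as in Corollary \ref{cor:invariants}. After replacing them by $p$-powers, we may assume that $f_i$ is represented by a class $\zeta_i\in H_c$.

\subsection{Finite generation}

\begin{theorem}\label{thm:fg}
Each $\Ext^\ast_\sC(X,Y)$ is finite over $k[\zeta_1,\dots,\zeta_r]$. In particular $\sC$ satisfies {\rm(fg)}.
\end{theorem}

\begin{proof}
In $D^b(\sC)$ put $K_0=\1$, and let $K_i$ be a cone of $\zeta_i\ot K_{i-1}$. We use the same names for the images in $\sT$, which is the quotient of $D^b(\sC)$ by the perfect complexes \cite{Ri}.

The class $\zeta_i$ is nilpotent on $K_i\ot M$, and $K_r\ot M$ lies in $\thick(K_i\ot M)$. So all the $\zeta_i$, and hence all the $f_i$, are nilpotent on $K_r\ot M$. The only common zero of the $f_i$ on $Z$ is $0$, and thus $K_r\ot M=0$. By Lemma \ref{lem:basic}, $K_r$ vanishes in $\sT$. In other words, it is a perfect complex.

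Put $N_i=\Hom^\ast_{D^b(\sC)}(X,K_i\ot Y)$. These are bounded below graded modules over $k[\zeta_1,\dots,\zeta_r]$. Projectives in $\sC$ are injective and form a tensor ideal, so $N_r$ is finite-dimensional. The quotient $N_{i-1}/\zeta_iN_{i-1}$ embeds in a shift of $N_i$. By descending induction and the graded Nakayama lemma, every $N_i$ is a finite module, including $N_0=\Ext^\ast_\sC(X,Y)$. Taking $X=Y=\1$, we see that the submodule $H_c$ is finite as well.
\end{proof}

\subsection{Comparison of supports}

Let $\Theta$ be the Veronese subalgebra of $H_c$ in degrees divisible by $n$. It is an operator algebra by Theorem \ref{thm:fg}, and it contains the $\zeta_i$. It acts on each $X$ in $\sT$ by $\zeta\mapsto\zeta\ot X$, and $V_\Theta(X)$ is the cone over $\supp(X)$.

\begin{theorem}\label{thm:compare}
The set $\sigma(\1)\subset\Max\Theta\times Z$ is the graph of a surjection $\pi:Z\to\Max\Theta$ whose fibers are the $\cR$-classes. For every $X$ in $\sT$,
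\[
V_\Gamma(X\ot M)=\pi^{-1}V_\Theta(X).
\]
Furthermore, $\sC$ satisfies {\rm(cl)}.
\end{theorem}

\begin{proof}
The projection $\sigma(\1)\to Z$ is surjective by Lemma \ref{lem:finite}. If $(c,b)$ and $(c',b)$ lie in $\sigma(\1)$, then $(c,c',b)\in\sigma(\1\ot\Lambda\ot\1)$ by Proposition \ref{prop:product}. The two actions of $\Theta$ on $\Lambda$ agree, so $c=c'$. Thus $\sigma(\1)$ is the graph of a map $\pi$. This map is constant on $\cR$-classes by Lemma \ref{lem:move}. It separates the classes, since $\zeta_i\circ\pi=f_i$. The same identity shows that the projection $\sigma(\1)\to\Max\Theta$ is finite.

As $X\ot M\in\thick(M)$, we have $\sigma(X)\subset\sigma(\1)$. By Lemma \ref{lem:finite}, $\sigma(X)$ is the graph of $\pi$ over $V_\Gamma(X\ot M)$. Its image in $\Max\Theta$ is closed, and is cut out by the classes which are nilpotent on $X\ot M$. By Lemma \ref{lem:basic} these are the classes which are nilpotent on $X$. Hence
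\[
\pi(V_\Gamma(X\ot M))=V_\Theta(X).
\]
The case $X=\1$ shows that $\pi$ is surjective. Lemma \ref{lem:move}, applied with the operator algebra $k$, shows that $V_\Gamma(X\ot M)$ is a union of $\cR$-classes. This gives the stated formula.

Proposition \ref{prop:restrict}, again with the operator algebra $k$, gives
\[
V_\Gamma(X\ot\Lambda\ot Y\ot M)=V_\Gamma(X\ot M)\cap V_\Gamma(Y\ot M).
\]
This is the tensor product formula in (cl). As $\1$ is a summand of $\Lambda$, it implies that the objects supported in $\supp(Y)$ form a thick ideal.

Suppose finally that $\supp(X)\subset\supp(Y)$. Then $X\ot M\in\langle Y\ot M\rangle$ by (M3). The subcategory $\thick(\Lambda\ot Y\ot M)$ contains $Y\ot M$. It is stable under $\sT$ because $\Lambda$ generates $\sT$, and under $\sE$ because $M$ generates $\sM$. So it contains $X\ot M$. Applying $R$, we find
\[
X\ot A\in\thick(\Lambda\ot Y\ot A).
\]
By (M2) we have $X\in\thick(X\ot A)$. So $X$ lies in the thick ideal generated by $Y$.
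\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{thm:main}
The category $\sC$ admits a support model if and only if it satisfies {\rm(fg)} and {\rm(cl)}.
\end{theorem}

\begin{proof}
One implication is given by Theorems \ref{thm:fg} and \ref{thm:compare}. For the other take $\sM=\sT$ and $M=\Lambda$, and let $\sE$ consist of the right multiplication functors. Let $\Gamma$ be generated by the $q$-th powers of homogeneous generators of $H_c$, with $q$ as in Lemma \ref{lem:loewy}. That lemma shows that left multiplications are $\Gamma$-linear, and right multiplications are so by construction.

Condition (M1) follows from (fg), and (M3) follows from (cl). The right adjoint in (M2) is right multiplication by a dual $\Lambda^\vee$, and $A=\Lambda\ot\Lambda^\vee$ has $\Lambda$ as a summand.
\end{proof}

\section{Hopf algebras and complete intersections}

We conclude by producing support models from exact module categories.

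\subsection{Detection for infinite-dimensional objects}

Let $\sN$ be an exact $\sC$-module category, and let $M$ be the sum of its simple objects. By \cite[\S3]{EO}, projectives and injectives coincide in $\sN$, and the functor $-\ot M$ has an exact right adjoint given by inner Hom. Both functors preserve projectives. So $\stab(\sN)$ is a $\sT$-module, and the adjunction passes to the stable categories of finite objects and of ind-objects.

\begin{lemma}\label{lem:detect}
Suppose that an object $X$ of $\Ind\sC$ is projective whenever $X\ot M$ is projective in $\Ind\sN$. Then $\stab(\sN)$ satisfies {\rm(M2)}.
\end{lemma}

\begin{proof}
Write $\nu$ for the Nakayama autoequivalence of either category. For finite $Y$ and arbitrary $X$, Auslander--Reiten duality identifies the stable morphisms $\Hom(X,\Sigma^{-1}\nu Y)$ with the linear dual of $\Hom(Y,X)$.

Suppose that $\Hom^\ast(\nu^{-1}A,X)=0$. Then $\Hom^\ast(X\ot M,M)=\Hom^\ast(X,A)=0$, and so $\Hom^\ast(\nu^{-1}M,X\ot M)=0$. The object $\nu^{-1}M\cong M$ generates the big stable category of $\sN$. Thus $X\ot M$ is projective, and by hypothesis so is $X$.

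We have shown that $\nu^{-1}A$ is a compact generator of the big stable category of $\sC$. It therefore generates $\sT$ as a thick subcategory \cite[Lemma 2.2]{Ne}, and the same is true of $A$.
\end{proof}

Below $\sN$ is a finite sum of categories $\sN_i$, each with its own operator algebra $\Gamma_i$. We then use $\Gamma=k\oplus\bigoplus_i\Gamma_i^{>0}$, for which $\Proj\Gamma$ is the disjoint union of the $\Proj\Gamma_i$. Conditions (M1) and (M3) can be checked one summand at a time.

\subsection{Braided quotients}

\begin{corollary}\label{cor:braided}
Let $F_i:\sC\to\sD_i$, for $1\leq i\leq m$, be surjective tensor functors to braided finite tensor categories which satisfy {\rm(fg)} and {\rm(cl)}. Suppose that an ind-object $X$ is projective whenever all the $F_i(X)$ are. Then $\sC$ satisfies {\rm(fg)} and {\rm(cl)}.
\end{corollary}

\begin{proof}
Surjective tensor functors preserve projectives \cite[Theorem 2.5]{EO}, so each $\sD_i$ is an exact $\sC$-module. Let $\Gamma_i$ be the even cohomology of $\sD_i$, and let $\sE$ consist of right multiplications. The braiding of $\sD_i$ makes both left and right multiplications $\Gamma_i$-linear. Conditions (M1) and (M3) are our hypotheses on $\sD_i$. Condition (M2) follows from Lemma \ref{lem:detect}, as the unit of each $\sD_i$ is a summand of $M$. Now apply Theorem \ref{thm:main}.
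\end{proof}

Note that $\sC$ itself need not be braided. Representations of finite group schemes satisfy (fg) by \cite{FS} and (cl) by \cite{BIKP}. So the corollary applies to restriction to cocommutative Hopf subalgebras, which is case (a) from the introduction.

\begin{corollary}\label{cor:equiv}
Let a finite group $G$ act on a braided finite tensor category $\sD$ by braided autoequivalences. If the equivariantization $\sD^E$ satisfies {\rm(fg)} and {\rm(cl)} for every elementary abelian $p$-subgroup $E$, then so does $\sD^G$.
\end{corollary}

\begin{proof}
By Carlson's theorem \cite{Ca}, the trivial $kG$-module is a summand of a module with a finite filtration whose layers are induced from elementary abelian $p$-subgroups. Suppose that an ind-object $X$ of $\sD^G$ is projective in each $\Ind\sD^E$. Then the objects
\[
X\ot\Ind_E^G(V)\cong\Ind_E^G(X|_E\ot V)
\]
are projective, and hence so is $X$. Apply Corollary \ref{cor:braided} to the restriction functors.
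\end{proof}

\subsection{Coideal subalgebras}

Let $B=k[\![x_1,\dots,x_c]\!]/(g_1,\dots,g_c)$ be an Artinian complete intersection, with the $g_i$ in the square of the maximal ideal. The algebra $k[\chi_1,\dots,\chi_c]$ of degree two cohomological operators acts centrally on $\stab(B)$. We use two facts about this action. All extension groups between finite modules are finite over it \cite{Gu,AB}. And an object $W$ of $\stab(B)$ lies in $\thick(W')$ whenever the variety of $W$ is contained in that of $W'$ \cite{St,CI}.

\begin{corollary}\label{cor:local}
Let $\mathsf u$ be a finite-dimensional local Hopf algebra, and let $B_1,\dots,B_m$ be left coideal subalgebras which are commutative complete intersections. Suppose that an arbitrary $\mathsf u$-module is projective whenever it is projective over each $B_i$. Then $\rep(\mathsf u)$ satisfies {\rm(fg)} and {\rm(cl)}.
\end{corollary}

\begin{proof}
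The algebra $\mathsf u$ is free over $B_i$, and $\rep(B_i)$ is an exact module category over $\rep(\mathsf u)$, by \cite{Sk}. Let $\chi$ be one of the cohomological operators for $B_i$, and fix a $B_i$-module $W$. The transformations $X\ot\chi_W$ and $\chi_{X\ot W}$ of the functor $X\mapsto X\ot W$ commute, since $\chi$ is central. They agree on the unique simple module $X=k$. By Lemma \ref{lem:loewy} their $q$-th powers agree, for a power $q$ of $p$ which depends only on $\mathsf u$.

So the action of $\sT$ on $\stab(B_i)$ is linear over $\Gamma_i=k[\chi_1^q,\dots,\chi_c^q]$. Conditions (M1) and (M3) hold, with $\sE$ empty, by the facts just recalled. Condition (M2) holds by Lemma \ref{lem:detect}, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
For local $\mathsf u$ we have $\Lambda=k$. In this case $H_c$ is all of even cohomology, and every thick subcategory is an ideal. So Corollary \ref{cor:local} gives finite generation of $H^\ast(\mathsf u,k)$, the usual tensor product property for cohomological support, and a classification of all thick subcategories of $\stab(\mathsf u)$.
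\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} L.~L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. 142 (2000).

\bibitem{AS} G.~S. Avrunin and L.~L. Scott, \emph{Quillen stratification for modules}, Invent. Math. 66 (1982).

\bibitem{BCHNPS} T.~Barthel, N.~Castellana, D.~Heard, N.~Naumann, L.~Pol and B.~Sanders, \emph{Descent in tensor triangular geometry}, arXiv:2305.02308.

\bibitem{BHSZ} T.~Barthel, D.~Heard, B.~Sanders and C.~Zou, \emph{Homological stratification and descent}, arXiv:2412.13956.

\bibitem{BCR} D.~J. Benson, J.~F. Carlson and J.~Rickard, \emph{Thick subcategories of the stable module category}, Fund. Math. 153 (1997).

\bibitem{BIKP} D.~Benson, S.~B. Iyengar, H.~Krause and J.~Pevtsova, \emph{Stratification for module categories of finite group schemes}, J. Amer. Math. Soc. 31 (2018).

\bibitem{Be} P.~A. Bergh, \emph{On the cohomology of finite tensor categories}, arXiv:2604.20491.

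\bibitem{Ca} J.~F. Carlson, \emph{Cohomology and induction from elementary abelian subgroups}, Q. J. Math. 51 (2000).

\bibitem{CI} J.~F. Carlson and S.~B. Iyengar, \emph{Thick subcategories of the bounded derived category of a finite group}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{Ch} L.~G. Chouinard, \emph{Projectivity and relative projectivity over group rings}, J. Pure Appl. Algebra 7 (1976).

\bibitem{EO} P.~Etingof and V.~Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004).

\bibitem{FS} E.~M. Friedlander and A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997).

\bibitem{Go} J.~O. G\'omez, \emph{Fiberwise building and stratification in tensor triangular geometry}, arXiv:2501.12711.

\bibitem{Gu} T.~H. Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. 34 (1974).

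\bibitem{HS} M.~J. Hopkins and J.~H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998).

\bibitem{Kn} D.~Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. 203, Springer, 1971.

\bibitem{Ko} J.~Koll\'ar, \emph{Quotients by finite equivalence relations}, in Current developments in algebraic geometry, MSRI Publ. 59, Cambridge Univ. Press, 2012.

\bibitem{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Derived induction and restriction theory}, Geom. Topol. 23 (2019).

\bibitem{NVY} D.~K. Nakano, K.~B. Vashaw and M.~T. Yakimov, \emph{On the spectrum and support theory of a finite tensor category}, Math. Ann. 390 (2024).

\bibitem{Ne} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem{NP} C.~Negron and J.~Pevtsova, \emph{Hypersurface support for noncommutative complete intersections}, Nagoya Math. J. 247 (2022).

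\bibitem{NWW} V.~C. Nguyen, X.~Wang and S.~Witherspoon, \emph{New approaches to finite generation of cohomology rings}, arXiv:1911.04552.

\bibitem{Q} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. 94 (1971).

\bibitem{Ri} J.~Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989).

\bibitem{Sk} S.~Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{St} G.~Stevenson, \emph{Subcategories of singularity categories via tensor actions}, Compos. Math. 150 (2014).

\end{thebibliography}

\end{document}
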